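\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\Gb}{\boldsymbol{G}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\PSp}{\mathbf{PSp}}
\newcommand{\PSU}{\mathbf{PSU}}
\newcommand{\Pom}{\mathbf{P\Omega}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GU}{\mathbf{GU}}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathbb S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Rc}{\mathcal R}
\newcommand{\trid}{\triangleright}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\numberwithin{equation}{section}
\theoremstyle{plain}
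\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Collapse of unipotent classes]{Unipotent classes in Chevalley and Steinberg groups collapse: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andruskiewitsch, Carnovale and Garc\'ia on the collapse of unipotent classes in Chevalley and Steinberg groups. It needs no lists of class representatives, no computer calculations, and no previous results on the collapse of classes in linear or symplectic groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result and the context}
To classify the finite-dimensional complex pointed Hopf algebras over a finite group, one has to know which of its conjugacy classes can support a finite-dimensional Nichols algebra. A class $\Oc$ \emph{collapses} when $\dim\mathfrak B(\Oc,\mathbf q)=\infty$ for all finite faithful $2$-cocycles $\mathbf q$ \cite[2.2]{AFGV}. Three group-theoretical conditions, called types C, D and F, are known to force this. We use the first and the last, see \S\ref{subsec:racks}.

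Let $q$ be a power of a prime $p$. We are concerned with the groups in Table~\ref{tab:groups}, the non-simple group $\PSU_3(2)$ included.

\begin{table}[ht]
\caption{The groups $\Gb$}\label{tab:groups}
\begin{tabular}{l|l}
Chevalley & Steinberg\\ \hline
$\Pom_{2n+1}(q)$, $n\ge3$, $q$ odd & $\PSU_n(q)$, $n\ge 3$\\
$\Pom^+_{2n}(q)$, $n\ge4$ & $\Pom^-_{2n}(q)$, $n\ge4$\\
$E_6(q)$, $E_7(q)$, $E_8(q)$, $F_4(q)$ & ${}^2E_6(q)$\\
$G_2(q)$, $q\ge3$ & ${}^3D_4(q)$
\end{tabular}
\end{table}

\begin{maintheorem}
Let $\Oc\ne\{1\}$ be a unipotent class in a group $\Gb$ of Table~\ref{tab:groups}. If $\Gb=\PSU_n(q)$ with $q$ even, assume that the partition of $\Oc$ is not $(2,1,\dots,1)$. Then $\Oc$ is of type C or F. In particular, it collapses.
\end{maintheorem}

With type D as a third alternative, this was proved by Andruskiewitsch, Carnovale and Garc\'ia \cite{ACG-IV}. They argue by induction on the rank, starting from the analysis of $\PSL_n(q)$ and $\PSp_{2n}(q)$ in \cite{ACG-I,ACG-II,ACG-III}. They treat $F_4(q)$, $G_2(q)$ and ${}^3D_4(q)$ by going through published lists of class representatives. The unitary groups take a dozen lemmas, some of which rely on GAP.

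The proof given here takes a single result from that series, namely that types C and F imply collapse (Theorem~\ref{th:collapse}). The rest is deduced from textbook facts on finite groups and groups of Lie type.

\subsection{The scheme of the proof and organization of the paper}
Let $U$ be the standard Sylow $p$-subgroup. Instead of identifying the class of $u\in\Oc\cap U$, we record only the set $S(u)$ of simple roots that occur in $u$. Some $u$ has $S(u)\neq\emptyset$. If $\Oc$ is neither of type C nor of type F, then a look at $\SL_3$ shows that $S(u)$ contains both ends of a simple bond of the Dynkin diagram, or neither; and neither if $p$ is odd. For each non-unitary group of relative rank at least $3$, this leaves at most three possibilities for $S(u)$, and these are quickly excluded. The unitary groups reduce to dimension at most $4$ by shortening a Jordan block. One computation in a Heisenberg subgroup settles both $G_2(q)$ and ${}^3D_4(q)$.

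Section~\ref{sec:prelim} contains four tests for types C and F, and Section~\ref{sec:unipotent} the properties of $S(u)$. Chevalley groups are treated in Section~\ref{sec:chevalley} and Steinberg groups in Section~\ref{sec:steinberg}, except that $G_2(q)$ goes with ${}^3D_4(q)$. The Main Theorem is the union of Propositions \ref{prop:DE}, \ref{prop:B}, \ref{prop:F4}, \ref{prop:unitary}, \ref{prop:twisted} and \ref{prop:hexagon}.

Several ingredients are borrowed, although we prove all of them again. From \cite{ACG-IV} come the projection to Levi subgroups, the test with squares in Lemma~\ref{lem:tests}\ref{it:p}, the use of $\SL_2(q)$, $\SU_3(2)$ and symplectic subgroups inside unitary groups, and that of $G_2(q)$ inside ${}^3D_4(q)$. For odd $p$, Lemma~\ref{lem:tests}\ref{it:p} is essentially \cite[Theorem 2.1]{A}. Conjugation by a torus as a source of non-commuting elements goes back to \cite{ACG-I,ACG-II}, and the classes of linear groups in \S\ref{subsec:small} were first treated in \cite{ACG-I,ACG-III}. Lemma~\ref{lem:support} is a familiar weak closure argument, compare \cite{GS,GR}. The notation in \S\ref{subsec:hexagon} is the usual one for Moufang hexagons \cite{TW}.

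\subsection{Applications and perspectives}
The theorem is used in the study of mixed classes \cite{ACG-V} and in the recent classification of finite-dimensional pointed Hopf algebras over most Chevalley groups \cite{AC}. The excluded class is not of type C, D or F, as shown in \cite{ACG-IV}. We observe in Remark~\ref{obs:exception} that it collapses nevertheless, by the much deeper results of \cite{AHV}. That remark plays no role in the proof of the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

We write $x\trid y=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The conjugacy class of $x$ in a group $H$ is $\Oc_x^H$.

\subsection{Glossary of racks}\label{subsec:racks}
A conjugacy class $\Oc$ of a finite group $G$ is a rack under $\trid$. It is said to be
\begin{itemize}[leftmargin=*]
\item \emph{of type C}, if there are $H\le G$ and non-commuting $r,s\in\Oc\cap H$ such that the classes $\Oc_r^H$ and $\Oc_s^H$ are different, together generate $H$, and either both have more than $2$ elements or one has more than $4$;
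\item \emph{of type F}, if it has four pairwise non-commuting elements that are pairwise non-conjugate in the subgroup they generate.
\end{itemize}
Both properties depend only on the rack $\Oc$ \cite{ACG-I,ACG-III}. For brevity, we call $\Oc$ \emph{good} if it is of type C or F. An element $x$ is \emph{good in $G$} if $\Oc_x^G$ is good.

\begin{theorem}\label{th:collapse} \cite[Theorem 2.8]{ACG-I}, \cite[Theorem 2.9]{ACG-III}.
Every good class collapses. \qed
\end{theorem}

The next fact is well known.

\begin{lema}\label{lem:lift}
Let $x\in P\le G$ and let $\pi\colon P\to M$ be a surjective homomorphism. If $\pi(x)$ is good in $M$, then $x$ is good in $G$.
\end{lema}

\begin{proof}
Lift the two, or four, given elements to $\Oc_x^P$. For type F nothing more is needed. For type C, choose $H\le P$ minimal among the subgroups that contain the lifts $r,s$ and map onto the given subgroup of $M$. The classes $\Oc_r^H$, $\Oc_s^H$ map onto the given ones, and they generate $H$ by minimality.
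\end{proof}

\begin{lema}\label{lem:tests}
A class $\Oc$ of $G$ is good if it contains any of the following:
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item\label{it:p} elements $r,s$ of a $p$-subgroup with $[r^2,s]\ne1$ and $[s^2,r]\neq1$; for odd $p$ this just means $[r,s]\ne1$;
\item\label{it:class2} four pairwise non-commuting elements of a subgroup $H$ with $[H,H]\le Z(H)$;
\item\label{it:S4} all the involutions of a subgroup $H\simeq\Sym_4$;
\item\label{it:frob} $r$ and $r^{-1}$, where $r$ has order $4$ and $\langle r\rangle$ is the complement of a Frobenius subgroup $H=K\rtimes\langle r\rangle$.
\end{enumerate}
\end{lema}

\begin{proof}
\ref{it:p} The $p$-group $H=\langle r,s\rangle$ is not cyclic, so $r$ and $s$ have different images in its Frattini quotient, which is abelian. Hence $\Oc_r^H\ne\Oc_s^H$. The elements $s$, $r\trid s$, $r^2\trid s$ are distinct, and so are $r$, $s\trid r$, $s^2\trid r$. Thus $\Oc$ is of type C.

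\ref{it:class2} Elements conjugate in $H$ differ by a central factor, so they commute. Thus $\Oc$ is of type F.

\ref{it:S4} Type C holds with $r=(12)$ and $s=(13)(24)$, whose classes in $H$ have $6$ and $3$ elements.

\ref{it:frob} The classes of $r$ and $r^{-1}$ in $H$ are the cosets $Kr\neq Kr^{-1}$. They generate $H$ and have $|K|\ge5$ elements. Type C holds with any $s\in Kr^{-1}$ other than $r^{-1}$.
\end{proof}

\subsection{Conjugacy classes}\label{subsec:classes}
Our references for groups of Lie type are \cite{MT,St}. Let $\G$ be a simple, simply connected algebraic group over $\overline{\F}_q$. Let $F$ be the $q$-Frobenius map composed with the automorphism given by a symmetry $\vartheta$ of the Dynkin diagram. Put $G=\G^F$ and $\Gb=G/Z(G)$. Since $|Z(G)|$ is prime to $p$, each unipotent class of $\Gb$ is the bijective image of a unipotent class of $G$, and the two are isomorphic racks. \emph{So we work in $G$ from now on.}

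Let $\T$ be the standard maximal torus and $W$ the Weyl group. Let $\Delta=\{\alpha_1,\alpha_2,\dots\}$ be the simple roots, in Bourbaki's numbering. To a root $\gamma$ correspond the root subgroup $\U_\gamma=\{x_\gamma(c)\}$, the reflection $s_\gamma$, and the element $e_\gamma$ of a Chevalley basis. The positive and the negative root subgroups generate $\U$ and $\U^-$, and $U=\U^F$ is a Sylow $p$-subgroup of $G$.

Let $\U_i$ be generated by the $\U_\gamma$ with $\gamma$ of height at least $i$. Through $x_\gamma(c)\mapsto ce_\gamma$, we identify $\U_i/\U_{i+1}$ with the span of the $e_\gamma$ of height $i$. By Chevalley's commutator formula, $[\U_i,\U_j]\le\U_{i+j}$, and the commutator induces the Lie bracket on these quotients. If $u\in U$ has image $\sum_{\alpha\in\Delta}c_\alpha e_\alpha$ in $\U_1/\U_2$, we set
\[
S(u)=\{\alpha\in\Delta : c_\alpha\ne0\}.
\]

The Jordan form gives a bijection from the unipotent classes of $\GL_n(q)$, and from those of $\GU_n(q)$, to the partitions of $n$ \cite{Wall}. So unipotent elements of $\SL_n(q)$, or of $\SU_n(q)$, with the same partition differ by an automorphism. We may thus speak of a \emph{partition} being good in these groups. A unitriangular matrix has partition $(n)$ exactly when all its superdiagonal entries are non-zero.

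\section{Unipotent classes in finite groups of Lie type}\label{sec:unipotent}

In the rest of the paper $\Oc\neq\{1\}$ is a unipotent class of $G$ and $X=\Oc\cap U$. By Sylow's theorem, $X\neq\emptyset$.

\subsection{Reduction to Levi subgroups}\label{subsec:levi}
Here and in \S\ref{subsec:bonds}, $G$ is not unitary. A \emph{node} is an orbit of $\vartheta$ in $\Delta$; the roots in a node are mutually orthogonal. Since $S(u)$ is $\vartheta$-stable, we regard it as a set of nodes.

A set $\Pi$ of nodes determines a standard parabolic subgroup $\mathbb V\rtimes\mathbb L$ of $\G$, and $[\mathbb L,\mathbb L]$ is simply connected. Put $V_\Pi=\mathbb V^F$ and $M_\Pi=[\mathbb L,\mathbb L]^F$, and let
\[
\pi_\Pi\colon V_\Pi\rtimes M_\Pi\to M_\Pi
\]
be the projection. It maps $U$ onto $U\cap M_\Pi$, and $S(\pi_\Pi(u))=S(u)\cap\Pi$. By Lemma~\ref{lem:lift},
\begin{equation}\label{eq:levi}
\text{if $u\in X$ and $\pi_\Pi(u)$ is good in $M_\Pi$, then $\Oc$ is good.}
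\end{equation}
For a single node $\gamma$ we have $V_\gamma=\{u\in U:\gamma\notin S(u)\}$. As $M_\gamma$ normalizes $V_\gamma$,
\begin{equation}\label{eq:move}
\text{if $u\in X$, $\gamma\notin S(u)$ and $g\in M_\gamma$, then $g\trid u\in X$.}
\end{equation}
The group $M_\gamma$ contains a representative $\dot s_\gamma$ of the Coxeter generator of $W^F$ attached to $\gamma$.

\begin{lema}\label{lem:support}
There is $u\in X$ with $S(u)\ne\emptyset$.
\end{lema}

\begin{proof}
Otherwise $X$ is stable under all the $\dot s_\gamma$ by \eqref{eq:move}, hence under a representative of the longest element of $W$. Then $X\subset\U\cap\U^-=\{1\}$, a contradiction.
\end{proof}

\subsection{Unipotent classes in $\SL_3(q)$, $\SL_4(q)$ and $\SU_4(q)$}\label{subsec:small}

\begin{lema}\label{lem:sl3}
In $\SL_3(q)$ the partition $(2,1)$ is good, and so is $(3)$ if $p$ is odd.
\end{lema}

\begin{proof}
Let $p=2$. The stabilizer of a non-zero vector in $\SL_3(2)$ is isomorphic to $\Sym_4$. All involutions of $\SL_3(2)$ are conjugate and have partition $(2,1)$. So Lemma~\ref{lem:tests}\ref{it:S4} applies.

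Let $p$ be odd. The matrices $1+e_{12}$ and $1+e_{23}$ are conjugate under a cyclic permutation matrix. The matrices $1+e_{12}+e_{23}$ and $1-e_{12}+e_{23}$ are conjugate under $\diag(1,-1,-1)$. Neither pair commutes, so Lemma~\ref{lem:tests}\ref{it:p} applies.
\end{proof}

\begin{lema}\label{lem:four}
If $p=2$, then $(4)$ and $(2,2)$ are good both in $\SL_4(q)$ and in $\SU_4(q)$.
\end{lema}

\begin{proof}
The group $\Sym_6$ acts faithfully on the space of vectors of even weight in $\F_2^6$ modulo $(1,\dots,1)$. It preserves the non-degenerate symmetric form induced by the dot product. Extending scalars, we embed $\Sym_6$ in $\SL_4(q)$ and in $\SU_4(q)$. The subgroup $\Sym_4$ permutes the basis $e_i+e_5$, $1\le i\le4$. So the $4$-cycles have partition $(4)$ and the double transpositions have partition $(2,2)$.

For the $4$-cycles, apply Lemma~\ref{lem:tests}\ref{it:frob} to $\F_5\rtimes\F_5^\times\le\Sym_5$. For the double transpositions, apply Lemma~\ref{lem:tests}\ref{it:S4} to the copy of $\Sym_4$ obtained by multiplying its odd elements by $(56)$.
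\end{proof}

\subsection{Simple bonds}\label{subsec:bonds}
Two nodes $\alpha,\beta$ are \emph{simply joined} if their roots form a diagram of type $A_2$ or $A_2\times A_2$. Then $M_{\{\alpha,\beta\}}$ is $\SL_3(q)$ or $\SL_3(q^2)$.

\begin{lema}\label{lem:bond}
Suppose that $\Oc$ is not good. Let $\alpha,\beta$ be simply joined, and let $u\in X$ with $\beta\in S(u)$.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item\label{it:spread} We have $p=2$ and $\alpha\in S(u)$.
\item\label{it:rigid} If a node $\gamma\notin S(u)$ is orthogonal to $\alpha$, then $\beta\in S(g\trid u)$ for all $g\in M_\gamma$.
\end{enumerate}
\end{lema}

\begin{proof}
\ref{it:spread} The element $\pi_{\{\alpha,\beta\}}(u)$ is non-trivial, and it is not good by \eqref{eq:levi}. By Lemma~\ref{lem:sl3}, $p=2$ and its partition is $(3)$. Hence $\alpha\in S(u)$.

\ref{it:rigid} We have $M_{\{\alpha,\gamma\}}=M_\alpha\times M_\gamma$, and $\pi_{\{\alpha,\gamma\}}(u)$ lies in the first factor. So $\pi_{\{\alpha,\gamma\}}(g\trid u)=\pi_{\{\alpha,\gamma\}}(u)$, and $\alpha\in S(g\trid u)$. Now $g\trid u\in X$ by \eqref{eq:move}, and we apply \ref{it:spread} to it with $\alpha$ and $\beta$ exchanged.
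\end{proof}

\section{Unipotent classes in Chevalley groups}\label{sec:chevalley}

In each proof of this Section we suppose that $\Oc$ is not good. By Lemma~\ref{lem:support}, we fix $u\in X$ with $S(u)\ne\emptyset$. Its image in $\U_1/\U_2$ is denoted by $\sum_i c_ie_{\alpha_i}$.

\subsection{Unipotent classes in $\Pom^+_{2n}(q)$, $E_6(q)$, $E_7(q)$ and $E_8(q)$}

\begin{prop}\label{prop:DE}
If $\Gb$ is $\Pom^+_{2n}(q)$, $n\ge4$, or $E_n(q)$, $n=6,7,8$, then $\Oc$ is good.
\end{prop}

\begin{proof}
The diagram is connected and all its bonds are simple. So $p=2$ and $S(u)=\Delta$ by Lemma~\ref{lem:bond}\ref{it:spread}. For $\Pi$ of type $A_3$, the element $\pi_\Pi(u)\in\SL_4(q)$ has partition $(4)$. Then $\Oc$ is good by Lemma~\ref{lem:four} and \eqref{eq:levi}, a contradiction.
\end{proof}

\subsection{Unipotent classes in $\Pom_{2n+1}(q)$}

\begin{prop}\label{prop:B}
If $\Gb=\Pom_{2n+1}(q)$, with $n\ge3$ and $q$ odd, then $\Oc$ is good.
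\end{prop}

\begin{proof}
Each of $\alpha_1,\dots,\alpha_{n-1}$ lies on a simple bond, so $S(u)=\{\alpha_n\}$ by Lemma~\ref{lem:bond}\ref{it:spread}. Let $g=x_{\alpha_{n-1}}(1)$. The image of $[u,[u,g]]$ in $\U_3/\U_4$ is
\[
c_n^2\,[e_{\alpha_n},[e_{\alpha_n},e_{\alpha_{n-1}}]]=\pm2c_n^2\,e_{\alpha_{n-1}+2\alpha_n}\neq0.
\]
Since $[u,g]=u\,(g\trid u)^{-1}$, the elements $u$ and $g\trid u$ of $X$ do not commute. Then $\Oc$ is good by Lemma~\ref{lem:tests}\ref{it:p}, a contradiction.
\end{proof}

\subsection{Unipotent classes in $F_4(q)$}

\begin{prop}\label{prop:F4}
If $\Gb=F_4(q)$, then $\Oc$ is good.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bond}\ref{it:spread}, $p=2$ and $S(u)$ is $\Delta$, $\{\alpha_1,\alpha_2\}$ or $\{\alpha_3,\alpha_4\}$.

Let $S(u)=\Delta$. Put $g=x_{\alpha_1}(1)$ and $s=g\trid u=[g,u]\,u\in X$. The images of $[g,u]$ and $u^2$ in $\U_2/\U_3$ are
\[
c_2\,e_{\alpha_1+\alpha_2}\qquad\text{and}\qquad \sum_{i=1}^3c_ic_{i+1}\,e_{\alpha_i+\alpha_{i+1}}.
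\]
In their bracket, $e_{\alpha_1+\alpha_2+\alpha_3+\alpha_4}$ has coefficient $c_2c_3c_4\neq0$. Hence $[u^2,s]\ne1$. The involution $g$ exchanges $u$ and $s$, so also $[s^2,u]\ne1$. Then $\Oc$ is good by Lemma~\ref{lem:tests}\ref{it:p}, a contradiction.

In the other two cases, let $(\alpha,\beta,\gamma)$ be $(\alpha_1,\alpha_2,\alpha_3)$ and $(\alpha_4,\alpha_3,\alpha_2)$ respectively, so that $S(u)=\{\alpha,\beta\}$. The set $\Pi=\{\beta,\gamma\}$ is of type $B_2$. Its positive roots are $\beta$, $\gamma$, the root $\delta=s_\gamma(\beta)=\beta+m\gamma$ with $m\in\{1,2\}$, and a root $\epsilon$ orthogonal to $\gamma$. As $p=2$, the group $\U_\epsilon$ commutes with $\U_\beta$, $\U_\gamma$ and $\U_\delta$. We have $\pi_\Pi(u)\in x_\beta(c)x_\delta(d)\U_\epsilon$ with $c,d\in\F_q$, $c\ne0$. The commutator formula gives
\[
x_\gamma(t)\trid\pi_\Pi(u)\in x_\beta(c)\,x_\delta(d+ct^m)\,\U_\epsilon .
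\]
Squaring is bijective on $\F_q$, so there is $t\in\F_q$ with $ct^m=d$. For $g=\dot s_\gamma x_\gamma(t)\in M_\gamma$ we get $\pi_\Pi(g\trid u)\in\U_\delta\U_\epsilon$. Thus $\beta\notin S(g\trid u)$, contrary to Lemma~\ref{lem:bond}\ref{it:rigid}.
\end{proof}

\section{Unipotent classes in Steinberg groups}\label{sec:steinberg}

\subsection{Unipotent classes in unitary groups}

\begin{lema}\label{lem:su3}
The partition $(3)$ is good in $\SU_3(q)$. If $q$ is odd, then the partition $(2)$ is good in $\GU_2(q)$.
\end{lema}

\begin{proof}
For the antidiagonal Hermitian form, the subgroup $U$ of $\SU_3(q)$ consists of the matrices
\[
\begin{pmatrix}1&a&b\\0&1&-a^q\\0&0&1\end{pmatrix},\qquad a,b\in\F_{q^2},\quad b+b^q+a^{q+1}=0,
\]
and $[U,U]\le Z(U)$. The partition is $(3)$ when $a\ne0$. Two such matrices commute exactly when they have the same value of $a^{q-1}$. Conjugation by $\diag(\xi,\xi^{q-1},\xi^{-q})$, $\xi\in\F_{q^2}^\times$, multiplies $a^{q-1}$ by $\xi^{3(q-1)}$. So the class has $k=(q+1)/\gcd(3,q+1)$ pairwise non-commuting elements in $U$. If $q$ is odd, then $k\ge2$ and Lemma~\ref{lem:tests}\ref{it:p} applies. If $q\neq2,8$ is even, then $k\ge4$ and Lemma~\ref{lem:tests}\ref{it:class2} applies.

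Since $\SU_3(2)\le\SU_3(8)$, Lemma~\ref{lem:lift} reduces the cases $q=2,8$ to $\PSU_3(2)$. This is a Frobenius group $(\Z/3)^2\rtimes Q_8$, whose quaternion complement is the image of $U$. Our element has order $4$ and is conjugate to its inverse in $Q_8$. So Lemma~\ref{lem:tests}\ref{it:frob} applies.

Finally, let $q$ be odd. The class of $\GU_2(q)$ with partition $(2)$ generates $H=\SU_2(q)\simeq\SL_2(q)$. It splits into two classes of $H$, each with $(q^2-1)/2\ge4$ elements. Type C holds with $r$ upper triangular in one of them and $s$ lower triangular in the other.
\end{proof}

\begin{prop}\label{prop:unitary}
Let $u\ne1$ be unipotent in $\SU_n(q)$, $n\ge3$. If $q$ is even, assume that its partition is not $(2,1,\dots,1)$. Then $u$ is good.
\end{prop}

\begin{proof}
Let $\Vc$ be the natural Hermitian space, and let $\Wc\ne\Vc$ be a subspace with radical $\Rc=\Wc\cap\Wc^\perp$. The stabilizer of $\Wc$ in $\SU(\Vc)$ maps onto $\GU(\Wc/\Rc)$. Indeed, write $\Wc=\Rc\perp\Wc_0$, and extend $g\in\GU(\Wc_0)$ by an isometry of $\Wc_0^\perp\ne0$ that preserves $\Rc$ and has determinant $(\det g)^{-1}$. Such an isometry is obtained by rescaling a non-isotropic vector if $\Rc=0$, and a hyperbolic pair with first vector in $\Rc$ otherwise.

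By Lemma~\ref{lem:lift}, it is thus enough to find a $u$-stable subspace $\Wc$ such that the element induced by $u$ is good in $\SU(\Wc/\Rc)$ or, provided that $\Wc\ne\Vc$, in $\GU(\Wc/\Rc)$.

By the description of the classes of $\GU_n(q)$ in \S\ref{subsec:classes}, $\Vc$ is an orthogonal sum of Jordan blocks of $u$. Let $\Vc_1$ be a largest block, of dimension $m\geq2$. Its $u$-stable subspaces form a chain, with one in each dimension. Let $0\le 2k<m$, and let $\Wc$ be the one of dimension $m-k$. Then $\Rc$ is the one of dimension $k$, and $u$ has partition $(m-2k)$ on $\Wc/\Rc$.

If $m$ is odd, we reach $(3)$ in this way. If $m$ is even and $q$ is odd, we reach $(2)$, with $\Wc\ne\Vc$ because $n\ge3$. In both cases Lemma~\ref{lem:su3} applies. Let now $m$ and $q$ be even. If $m\ge4$, we reach $(4)$. If $m=2$, then by hypothesis there is a second block $\Vc_2$ of size $2$, and $\Wc=\Vc_1\perp\Vc_2$ gives $(2,2)$. In both cases Lemma~\ref{lem:four} applies.
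\end{proof}

\begin{obs}\label{obs:exception}
The excluded class also collapses, by the argument behind the criterion of type $\Omega$ in \cite{AC}. Consider a complex Yetter--Drinfeld module over a finite solvable, non-nilpotent group $K$, whose support is a conjugacy class generating $K$. By the classification in \cite[Theorem 1.2]{AHV}, its Nichols algebra is infinite-dimensional if the support has more than $7$ elements.

Let $q$ be even and fix an orthonormal basis $(b_i)$ of $\Vc$. For $1\le i<j\le3$ and $\zeta^{q+1}=1$, the map $b_i\mapsto\zeta b_j$, $b_j\mapsto\zeta^{-1}b_i$ that fixes the other basis vectors has partition $(2,1,\dots,1)$. These maps form a subrack $Y$ with $3(q+1)\ge9$ elements. Two of them with different $\{i,j\}$ generate $\Sym_3$, so $Y$ is a single class of the solvable monomial group $\langle Y\rangle$. A finite faithful cocycle, restricted to $Y$, gives a Yetter--Drinfeld module with support $Y$ over a finite group $K$ generated by this class. Here $K/Z(K)\simeq\langle Y\rangle/Z(\langle Y\rangle)$ is solvable and not nilpotent, so the result above applies.
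\end{obs}

\subsection{Unipotent classes in $\Pom^-_{2n}(q)$ and ${}^2E_6(q)$}

\begin{prop}\label{prop:twisted}
If $\Gb$ is $\Pom^-_{2n}(q)$, $n\ge4$, or ${}^2E_6(q)$, then $\Oc$ is good.
\end{prop}

\begin{proof}
Define the nodes $(\alpha,\beta,\gamma)$ to be $(\alpha_{n-3},\alpha_{n-2},\{\alpha_{n-1},\alpha_n\})$ in the first case and $(\alpha_2,\alpha_4,\{\alpha_3,\alpha_5\})$ in the second. Then $\alpha$ is simply joined to $\beta$ and orthogonal to $\gamma$. For $\Pi=\{\beta,\gamma\}$ we identify $M_\Pi$ with $\SU_4(q)$, so that $U\cap M_\Pi$ is upper unitriangular. The node $\beta$ corresponds to the entry $(2,3)$, and $\gamma$ to the entries $(1,2)$ and $(3,4)$.

Suppose that $\Oc$ is not good, and take $u\in X$ with $S(u)\ne\emptyset$. Every node is connected to $\beta$ or to $\gamma$ through simply joined nodes. So $S(u)$ meets $\Pi$ by Lemma~\ref{lem:bond}\ref{it:spread}, and $\pi_\Pi(u)\neq1$. By \eqref{eq:levi} and Proposition~\ref{prop:unitary}, $\pi_\Pi(u)-1$ has rank one. If $\gamma$ were in $S(u)$, its first and third rows would be independent. Therefore $\gamma\notin S(u)$, $\beta\in S(u)$, and
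\[
\pi_\Pi(u)=\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad\text{with $A$ a $2\times2$ matrix of rank one.}
\]
The group $M_\gamma$ consists of the block matrices $g=\diag(B,B')$, where $B\in\SL_2(q^2)$ is arbitrary and determines $B'$. Conjugation by $g$ replaces $A$ by $BA(B')^{-1}$. Choose $B$ so that the second row of $BA$ vanishes. Then $\beta\notin S(g\trid u)$, contrary to Lemma~\ref{lem:bond}\ref{it:rigid}.
\end{proof}

\subsection{Unipotent classes in ${}^3D_4(q)$ and $G_2(q)$}\label{subsec:hexagon}
Let $G={}^3D_4(q)$ and $\E=\F_{q^3}$, or else $G=G_2(q)$, $q\ge3$, and $\E=\F_q$. For $t,t'\in\E$ put
\[
\Tr(t)=t+t^q+t^{q^2},\quad t^\sharp=t^{q+q^2},\quad \Nm(t)=t\,t^\sharp,\quad t\times t'=t^q(t')^{q^2}+t^{q^2}(t')^q .
\]
When $\E=\F_q$ these are $3t$, $t^2$, $t^3$ and $2tt'$.

In both cases the root subgroups of $G$ are indexed by a root system of type $G_2$. Its simple roots are the two nodes, $\alpha$ short and $\beta$ long. Short root subgroups are parametrized by $\E$ and long ones by $\F_q$. The group $Q=V_\alpha$ is the product of the root subgroups of $\beta+i\alpha$, $0\le i\le3$, and of the root subgroup $Z$ of $2\beta+3\alpha$. We have $[Q,Q]\le Z\le Z(U)$. We write the image of $w\in Q$ in $Q/Z$ as
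\[
\overline w=v=(v_0,v_1,v_2,v_3)\in\F_q\oplus\E\oplus\E\oplus\F_q,
\]
where $v_i$ is the coordinate along $\beta+i\alpha$. With suitable parametrizations, every element of $x_\alpha(t)Q$ acts on $Q/Z$ by conjugation as
\begin{equation}\label{eq:tau}
\tau_t(v)=\big(v_0,\ v_1+v_0t,\ v_2+t\times v_1+v_0t^\sharp,\ v_3+\Tr(tv_2+t^\sharp v_1)+v_0\Nm(t)\big),
\end{equation}
and two elements of $Q$ with images $v,v'$ commute if and only if
\begin{equation}\label{eq:form}
\langle v,v'\rangle:=v_0v_3'-\Tr(v_1v_2')+\Tr(v_2v_1')-v_3v_0'=0 .
\end{equation}

These are the usual commutator relations, and they can be checked as follows. Let $\gamma_j=\vartheta^j(\gamma_0)$, $j\in\Z/3$, be the outer simple roots of $D_4$. For $J\subset\Z/3$ put $e_J=\big(\prod_{j\in J}\ad e_{\gamma_j}\big)e_\beta$, and identify $v$ with
\[
v_0e_\emptyset+\sum_j\big(v_1^{q^j}e_{\{j\}}+v_2^{q^j}e_{\{j\}^c}\big)+v_3e_{\Z/3}.
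\]
Then $x_\alpha(t)=\prod_jx_{\gamma_j}(t^{q^j})$ acts as $\prod_j(1+t^{q^j}\ad e_{\gamma_j})$, which is \eqref{eq:tau}. Next, $[e_J,e_K]\ne0$ only for $K=J^c$, and $[e_J,e_{J^c}]=(-1)^{|J|}[e_\emptyset,e_{\Z/3}]\neq 0$ by the Jacobi identity. This gives \eqref{eq:form}. Restricting all parameters to $\F_q$ yields the subgroup $G_2(q)$ of ${}^3D_4(q)$, with its root subgroups.

\begin{lema}\label{lem:heis}
If there is $u\in X\cap Q$ whose image $v=\overline u$ has $v_0\ne0$, then $\Oc$ is good.
\end{lema}

\begin{proof}
Conjugating by $x_\alpha(-v_1/v_0)$, we may assume $v_1=0$. The elements $x_\alpha(t)\trid u$ and $x_\alpha(t')\trid u$ of $X\cap Q$ commute exactly when $f(t'-t)=0$, where
\[
f(t)=\langle v,\tau_t(v)\rangle=v_0^2\Nm(t)+2v_0\Tr(tv_2).
\]
If $p=2$, then $f$ vanishes only at $0$. As $|\E|\ge4$, Lemma~\ref{lem:tests}\ref{it:class2} applies.

If $p$ is odd, then by Lemma~\ref{lem:tests}\ref{it:p} we need only one $t$ with $f(t)\ne0$. Any $t\ne0$ with $\Tr(tv_2)=0$ will do. If there is no such $t$, then $\E=\F_q$ and $p\ne3$. So $q\ge5$, and the cubic polynomial $f$ does not vanish on all of $\F_q$.
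\end{proof}

\begin{prop}\label{prop:hexagon}
If $\Gb$ is ${}^3D_4(q)$, or $G_2(q)$ with $q\ge3$, then $\Oc$ is good.
\end{prop}

\begin{proof}
Take $u\in X$ with $S(u)\ne\emptyset$. If $S(u)=\{\beta\}$, then Lemma~\ref{lem:heis} applies. So let $u=x_\alpha(c)w$ with $c\ne0$ and $w\in Q$, and put $v=\overline w$.

Let $p$ be odd and $g=x_\beta(1)$. The image of $[u,[u,g]]$ in $Q/Z$ is
\[
(\tau_c-1)^2(1,0,0,0)=(0,0,2c^\sharp,*)\neq0 .
\]
So $u$ and $g\trid u$ do not commute, and Lemma~\ref{lem:tests}\ref{it:p} applies.

Let $p=2$. We shall use twice the following fact.
\begin{itemize}
\item[$(\star)$] If $y\in Q/Z$ has $y_0=0$ and $(y_1,y_2)\ne(0,0)$, then the last coordinate of $\tau_t(y)$ is a non-constant function of $t\in\E$.
\end{itemize}
Indeed, $\Tr(ty_2+t^\sharp y_1)$ is given by a non-constant polynomial in $t$ of degree less than $|\E|$. For $\E=\F_{q^3}$, its six exponents are distinct and at most $q^2+q$. For $\E=\F_q$, where $q\ge4$, it is $y_2t+y_1t^2$.

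Now $u^2=(x_\alpha(c)\trid w)\,w$ lies in $Q$. Its image $y=\tau_c(v)+v$ has
\[
y_0=0,\qquad y_1=v_0c,\qquad y_2=c\times v_1+v_0c^\sharp .
\]

\emph{Case 1: $(y_1,y_2)\ne(0,0)$.} By $(\star)$, $D=\{t\in\E:\tau_t(y)=y\}$ is a proper additive subgroup of $\E$. So it contains fewer than half of the elements of $\E^\times$, and there is $\lambda\in\E^\times$ with $\lambda c\notin D$ and $\lambda^{-1}c\notin D$. Since $\lambda$ is a square and $M_\alpha\simeq\SL_2(\E)$, some $h\in\T^F$ satisfies $h\trid x_\alpha(t)=x_\alpha(\lambda t)$ for all $t$. Neither of the elements $h^{\pm1}\trid u\in x_\alpha(\lambda^{\pm1}c)Q$ commutes with $u^2$. For $s=h\trid u\in X$ this says that $[u^2,s]\ne1$ and $[s^2,u]\ne1$. So Lemma~\ref{lem:tests}\ref{it:p} applies.

\emph{Case 2: $y_1=y_2=0$.} Then $v_0=0$ and $c\times v_1=0$; the latter means that $d=v_1/c\in\F_q$. Conjugation by $x_\beta(d)$ keeps $c$ and adds $(\tau_c+1)(d,0,0,0)=(0,dc,*,*)$ to $v$. So we may assume $v_0=v_1=0$. The reflection $s_\beta$ sends $\alpha$ to $\beta+\alpha$, and it permutes $\beta+2\alpha$, $\beta+3\alpha$ and $2\beta+3\alpha$. Hence $u'=\dot s_\beta\trid u$ lies in $Q$, and its image $v'$ has $v'_0=0$, $v'_1\ne0$. By $(\star)$, the last coordinate of $\tau_t(v')$ is non-zero for some $t$. Finally, $\dot s_\alpha$ normalizes $Q$ and $Z$, and $s_\alpha$ reverses the order of the four roots $\beta+i\alpha$. So Lemma~\ref{lem:heis} applies to $(\dot s_\alpha x_\alpha(t))\trid u'$.
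\end{proof}

All the groups of Table~\ref{tab:groups} have now been covered. In view of Theorem~\ref{th:collapse}, the Main Theorem follows.

\end{document}
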